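\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}\newcommand{\CL}{\mathcal{L}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\RH}{\mathrm{H}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ort}{\mathrm{Ort}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Uni}{\mathrm{Uni}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\inv}{inv}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
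\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Isogeny kernels and Selmer groups]{Isogeny kernels and quadratic structures for Selmer groups of abelian varieties with multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an abelian variety $A$ with multiplication over a global field $F$, J. Shu showed that $\RH^1(\BA_F,A[\fp])$ is an orthogonal, symplectic or unitary space over the residue field of $\fp$, in which the Kummer image and the global classes are maximal isotropic. We give a short proof of this theorem, for all primes and in all characteristics. The group $A[\fp]$ is a common direct summand of the kernels of an isogeny and its dual, so classical duality restricts to it. The forms over the residue field are then given by explicit formulas.
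\end{abstract}

\subjclass[2020]{Primary 11G10; Secondary 11E04, 14K15}
\maketitle

\section{Introduction}
By work of D. R. Heath-Brown \cite{HB}, P. Swinnerton-Dyer \cite{SD} and D. Kane \cite{Kane}, the $2$-Selmer ranks in certain quadratic twist families of elliptic curves follow one explicit law. B. Poonen and E. Rains \cite{PR12} proposed an explanation from linear algebra. They showed that the $p$-Selmer group of an elliptic curve is an intersection of two maximal isotropic subspaces of a quadratic $\BF_p$-space, and that for $p=2$ random intersections of this kind obey the same law. Extra endomorphisms change the model:
\begin{itemize}
\item J. Shu \cite{Shu} treated abelian varieties with multiplication by an order in a number field. A residue field of the order takes the place of $\BF_p$, and symplectic and unitary spaces appear alongside orthogonal ones.
\item A. Bartel and A. Morgan \cite{BM} established the resulting orthogonal and unitary laws for $2$-Selmer groups in certain quadratic twist families. They use Shu's theorem, with its particular quadratic form at $p=2$, to control parity.
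\end{itemize}
This paper gives a shorter proof of that theorem, \cite[Theorems 1.3 and 5.7]{Shu}, with the same hypotheses and the same forms.

\subsection{Adelic quadratic spaces and Selmer groups}\label{setup}
Let $A$ be an abelian variety over a global field $F$, let $\lambda:A\to A^\vee$ be a symmetric isogeny, and write $a^\dag=\lambda^{-1}a^\vee\lambda$. Fix a number field $K\subset\End_F(A)\otimes\BQ$ whose order $\CO=K\cap\End_F(A)$ is preserved by $\dag$, and let $K_0$ be the fixed field of $\dag$ in $K$. Take a prime $p\nmid[\CO_K:\CO]\deg\lambda$ and a prime $\fp=\fp^\dag$ of $\CO$ above $p$. The localization $\CO_{(\fp)}$ is a discrete valuation ring, and $\dag$ induces an involution $a\mapsto\bar a$ of $k=\CO/\fp$. There are three cases, and we attach to each a type, a sign $\epsilon$ and a subgroup $\Lambda\subset k$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
case&condition&type&involution of $k$&$\epsilon$&$\Lambda$\\ \hline
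$(\Ort)$&$K=K_0$&orthogonal&trivial&$1$&$0$\\
$(\Sym)$&$\fp$ ramified in $K/K_0$&symplectic&trivial&$-1$&$k$\\
$(\Uni)$&$K\ne K_0$, $\fp$ inert&unitary&nontrivial&$1$&$\{c:c+\bar c=0\}$
\end{tabular}
\end{center}

For a place $v$, the Kummer image is $\CL_v=\Ker(\RH^1(F_v,A[\fp])\to\RH^1(F_v,A))$. Let $\RH^1(\BA_F,A[\fp])$ be the restricted product of the groups $\RH^1(F_v,A[\fp])$ with respect to the $\CL_v$, and put $\CL=\prod_v\CL_v$. Write $W$ for the image and $\Sha^1(F,A[\fp])$ for the kernel of $\RH^1(F,A[\fp])\to\RH^1(\BA_F,A[\fp])$. The Selmer group $\Sel_\fp(A)$ is the inverse image of $\CL$ under this map.

Two choices normalize the forms. The first is an element $\varpi\in\fp\setminus\fp^2$, taken in $K_0$ in case $(\Uni)$. The second is a nonzero additive map $t:k\to\BF_p$ with $t(\bar a)=t(a)$, for instance the trace. The dual isogenies
\[f=\lambda\varpi,\qquad f^\vee=\lambda\varpi^\dag\]
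both kill $A[\fp]$, so the Weil pairing of $f$ restricts to a pairing $e:A[\fp]\times A[\fp]\to\BG_m$. Using $e$ to form cup products, put
\[b(x,y)=\sum_v\inv_v(x_v\cup y_v)\in\tfrac1p\BZ/\BZ=\BF_p,\qquad x,y\in\RH^1(\BA_F,A[\fp]).\]

When $p=2$ we impose Shu's conditions.
\begin{itemize}
\item In case $(\Sym)$, the pair $(A,\lambda)$ is \emph{quadratic everywhere}: over each $F_v$ there is a morphism of schemes $\rho:A[\fp]\to\BG_m$ with $\rho(x+y)=\rho(x)\rho(y)e(x,y)$. Such a $\rho$ is called a quadratic refinement of $e$.
\item In case $(\Ort)$, hypothesis $(\mathbf L)$ holds: $2$ is unramified in $\CO$, and $\lambda=\varphi_N$ for a symmetric line bundle $N$ on $A$.
\end{itemize}
We call case $(\Ort)$ with $p=2$ the \emph{exceptional case}. In this case we also fix any line bundle $L$ on $A$ with $\varphi_L=f$; one exists by Lemma \ref{hypL}. Its theta group gives connecting maps $\partial_L:\RH^1(F_v,A[\fp])\to\RH^2(F_v,\BG_m)$, recalled in \S\ref{theta}, and we put
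\[Q(x)=\sum_v\inv_v\partial_L(x_v).\]

\begin{thm}[Shu]\label{main}
If $p=2$, assume the conditions above.
\begin{itemize}
\item[(1)] There is a unique quadratic $k$-space $(\RH^1(\BA_F,A[\fp]),h,q)$, of the type given in the table, such that $t\circ h=b$ and, in the exceptional case, $t\circ q=Q$. It is metabolic.
\item[(2)] The subspaces $\CL$ and $W$ are maximal isotropic, and localization induces an isomorphism
\[\Sel_\fp(A)/\Sha^1(F,A[\fp])\cong\CL\cap W.\]
\end{itemize}
\end{thm}

In \S\ref{normal} we exhibit the $t$ for which $h$ and $q$ are exactly the forms of \cite{Shu}. Remark \ref{sharp} gives a necessary and sufficient condition at $p=2$ for the conclusions to hold with some $q$.

\subsection{The method and earlier work}
Like the proofs in \cite{PR12} and \cite{Shu}, ours rests on local Tate duality, Poitou--Tate duality and Brauer reciprocity. No result of \cite{Shu} and no isotropy theorem of \cite{PR12} enters the proof. It is shortened by three observations.
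\begin{itemize}
\item One self-adjoint idempotent cuts $A[\fp]$ out of both $A[f]$ and $A[f^\vee]$, so every duality statement for $f$ restricts to $A[\fp]$. The isogeny $f$ already occurs in \cite[\S3.2, \S4.2]{Shu}, where it serves to find the symmetry of $e$ and to supply a theta group. Using it for duality as well removes the need for the abelian varieties $\underline{\Hom}(\fp,A)$, their duals and the comparison of their Kummer sequences \cite[Appendix A]{Shu}.
\item The passage from $\BF_p$ to $k$ is made once, after taking cohomology, by the formulas $t(ah(x,y))=b(ax,y)$ and $t(a^2q(x))=Q(ax)$. The first is the usual trace construction (cf.\ \cite[Lemma A.3]{MR}), which Shu also uses. The second makes sense because $Q$ is additive on each $k$-line. They replace the pairings on Tate group schemes \cite[\S3.1, Appendix B]{Shu}, and the topological tensor products and universal quadratic map of \cite[\S2.3]{Shu}.
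\item Under $(\mathbf L)$, the pairing $b$ is alternating because $N^4\cong[2]^*N$. The general self cup product formula of \cite{PR11} is not needed.
\end{itemize}
Lemmas \ref{refinement} and \ref{obstruction} are known. Each takes a few lines with cocycles, so we include the proofs.

\subsection{Organization and conventions}
Section \ref{linear} contains the linear algebra and Section \ref{weil} the facts about Weil pairings. Section \ref{two} is needed only for $p=2$. Theorem \ref{main} is proved in Section \ref{selmer}.

The characteristic of $F$ may equal $p$. Accordingly, cohomology is fppf cohomology and points take values in arbitrary schemes. Local cohomology groups carry their usual topology \cite[III.6]{Milne}. A continuous pairing of locally compact abelian groups is \emph{perfect} if it identifies each group with the Pontryagin dual of the other.

\section{Quadratic spaces and lifting of forms}\label{linear}
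In this section $k$ is any finite field of characteristic $p$ with an involution, $(\epsilon,\Lambda)$ is as in one row of the table, and $t$ is as in \S\ref{setup}.

\subsection{Quadratic $k$-spaces}
We use the terminology of \cite[\S1]{Bak} and \cite[\S2.2]{Shu}. Sesquilinear forms are linear in the first variable.

\begin{defn}
A quadratic $k$-space $(V,h,q)$ is a locally compact $k$-vector space $V$ with maps $h:V\times V\to k$ and $q:V\to k/\Lambda$ such that, for some continuous sesquilinear form $s$,
\begin{equation}\label{s}
h(x,y)=s(x,y)+\epsilon\,\ov{s(y,x)},\qquad q(x)=s(x,x)\bmod\Lambda.
\end{equation}
A subspace $X$ is maximal isotropic if $X=X^\perp$ and $q(X)=0$. The space is nondegenerate if $y\mapsto h(\cdot,y)$ is a homeomorphism onto the continuous dual $\Hom_k(V,k)$, taken with the compact-open topology. It is metabolic if it is nondegenerate and some maximal isotropic subspace is a topological direct summand.
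\end{defn}

\subsection{Lifting from the prime field}
\begin{prop}\label{lift}
Let $V$ be a locally compact $k$-vector space and $b:V\times V\to\BF_p$ a perfect pairing with
\begin{equation}\label{adj}
b(ax,y)=b(x,\bar ay),\qquad b(y,x)=\epsilon\,b(x,y).
\end{equation}
Let $\CL$ and $W$ be $k$-subspaces, each its own annihilator under $b$, with $\CL$ open. If $p=2$ and the type is not unitary, assume that $b$ is alternating. If $p=2$ and the type is orthogonal \textup{(}the exceptional case\textup{)}, assume also given a function $Q:V\to\BQ/\BZ$ with
\[Q(x+y)=Q(x)+Q(y)+b(x,y),\qquad Q(\CL)=Q(W)=0.\]
Then there is a unique quadratic $k$-space $(V,h,q)$ of the given type with $t\circ h=b$ and, in the exceptional case, $t\circ q=Q$. It is metabolic, and $\CL$ and $W$ are maximal isotropic.
\end{prop}

\begin{proof}
Every additive map $k\to\BF_p$ has the form $a\mapsto t(ac)$ for a unique $c\in k$. The formulas defining $h$ and $q$ below are forced by the statement, which gives uniqueness.

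\emph{Step 1: the form $h$.} Define $h(x,y)\in k$ by
\[t(ah(x,y))=b(ax,y)\qquad(a\in k).\]
Then $h$ is continuous, biadditive and $k$-linear in $x$. By \eqref{adj},
\[t(ah(y,x))=\epsilon\,b(\bar ax,y)=t(\epsilon\bar a\,h(x,y))=t(a\epsilon\,\ov{h(x,y)}),\]
so $h(y,x)=\epsilon\,\ov{h(x,y)}$. By definition, a $k$-subspace has the same annihilator under $h$ as under $b$. Thus $\CL=\CL^\perp$ and $W=W^\perp$. In the sequence of continuous maps
\[V\xrightarrow{\ y\mapsto h(\cdot,y)\ }\Hom_k(V,k)\xrightarrow{\ t\circ\ }\Hom(V,\BF_p),\]
the composite is a homeomorphism, and the second map is injective because a nonzero $k$-linear form is onto $k$. Hence the first map is a homeomorphism.

If $p=2$ and the type is not unitary, then $t(a^2h(x,x))=b(ax,ax)=0$ for all $a$. Every element of $k$ is then a square, so $h$ is alternating.

\emph{Step 2: the map $q$.} The map $T(c)=c+\epsilon\bar c$ kills $\Lambda$. We construct $q:V\to k/\Lambda$, vanishing on $\CL$ and $W$, such that
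\begin{equation}\label{q}
T(q(x))=h(x,x),\qquad q(ax)=a\bar a\,q(x),\qquad q(x+y)=q(x)+q(y)+h(x,y),
\end{equation}
the last two identities being in $k/\Lambda$.

Outside the exceptional case, $\Ker T=\Lambda$, and $h(x,x)$ lies in $T(k)$. Indeed, $T$ is bijective in the orthogonal case, $h(x,x)=0$ in the symplectic case, and $T$ is the trace onto the fixed field in the unitary case. So the first identity defines $q$, and the remaining properties follow on applying $T$.

In the exceptional case the first identity reads $0=0$. We have $Q(0)=0$ and $2Q(x)=Q(2x)-b(x,x)=0$, so $Q$ takes values in $\BF_2$. Since $b(ax,a'x)=t(aa'h(x,x))=0$, the function $Q$ is additive on the line $kx$. Squaring is an additive bijection of $k$, so we may define $q(x)\in k$ by
\[t(a^2q(x))=Q(ax)\qquad(a\in k).\]
The second identity and the vanishing on $\CL$ and $W$ are immediate. The third identity follows from $b(ax,ay)=t(a^2h(x,y))$.

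\emph{Step 3: the form $s$.} This is the usual triangular construction (cf.\ \cite[Ch.\ 7, \S3]{Sch}). Choose a vector space complement $Z$ to $\CL$ and a totally ordered basis $(z_i)$ of $Z$. As $\CL$ is open, $Z$ is discrete and $V=\CL\oplus Z$ topologically. Let $s_Z$ be the sesquilinear form on $Z$ whose value at $(z_i,z_j)$ is $h(z_i,z_j)$ for $i<j$, a representative of $q(z_i)$ for $i=j$, and $0$ for $i>j$. By \eqref{q}, it satisfies \eqref{s} on $Z$. Since $h$ and $q$ vanish on $\CL$, the continuous form
\[s(l+z,l'+z')=h(l,z')+s_Z(z,z')\qquad(l,l'\in\CL,\ z,z'\in Z)\]
satisfies \eqref{s} on $V$. Thus $(V,h,q)$ is a quadratic space, and the summand $\CL$ makes it metabolic.
\end{proof}

\section{Weil pairings and the $\fp$-torsion}\label{weil}
For an isogeny $g$ of abelian varieties, the Weil pairing $e_g:\Ker g\times\Ker g^\vee\to\BG_m$ makes the two kernels Cartier dual. It is functorial and skew-symmetric (\cite[\S1]{Oda}; see also \cite[Ch.\ 11]{EGM}):
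\begin{align}
e_{g'}(\alpha x,y)&=e_g(x,\beta^\vee y)\quad\text{if }g'\alpha=\beta g,\label{funct}\\
e_{g^\vee}(y,x)&=e_g(x,y)^{-1}.\label{skew}
\end{align}
In \eqref{funct}, $g'$ is a second isogeny, $\alpha$ and $\beta$ are homomorphisms, $x\in\Ker g$ and $y\in\Ker g'^\vee$.

\subsection{A common direct summand}
For $a\in\CO$ we have $fa=(a^\dag)^\vee f$, and likewise for $f^\vee$. So $\CO$ acts on $A[f]$ and $A[f^\vee]$, and \eqref{funct} gives
\begin{equation}\label{adjoint}
e_f(ax,y)=e_f(x,a^\dag y).
\end{equation}
Note also that $\CO_{(\fp)}$ acts on the points of $A$ killed by a power of $\fp$.

\begin{lem}\label{summand}
There is an element $\iota\in\CO$ such that, on each of $A[f]$ and $A[f^\vee]$, the elements $\iota$ and $\iota^\dag$ act as the same projector onto $A[\fp]$.
\end{lem}
\begin{proof}
Let $n$ be a positive multiple of $p$ killing both kernels. The finite ring $\CO/n\CO$ is a product of local rings. Let $\iota$ lift the idempotent of the factor belonging to $\fp$. Since $\fp^\dag=\fp$, we have $\iota^\dag\equiv\iota\pmod n$. Since $\iota\equiv1\pmod\fp$, it acts as the identity on $A[\fp]$. The group $\iota A[f]$ is killed by a power of $\fp$ and by $\deg(\lambda)\varpi$, which is a uniformizer of $\CO_{(\fp)}$. It therefore equals $A[\fp]$. The same argument with $\varpi^\dag$ applies to $A[f^\vee]$.
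\end{proof}

\subsection{The symmetry of $e$}
\begin{lem}\label{change}
Let $0\ne a\in\fp$. If $x\in A[a]$ is killed by a power of $\fp$ and $y\in A[\fp]$, then
\[e_{\lambda a}(x,y)=e\bigl((a/\varpi)x,y\bigr).\]
\end{lem}
\begin{proof}
Write $ar=\varpi r'$ with $r,r'\in\CO$ and $r\notin\fp$, and put $x'=r^{-1}x$. Two applications of \eqref{funct} with $\beta=1$ give $e_{\lambda a}(rx',y)=e_{\lambda ar}(x',y)=e_{\lambda\varpi}(r'x',y)$.
\end{proof}

\begin{coro}\label{sign}
We have $e(y,x)=e(x,y)^{-\epsilon}$. Hence $y\cup x=\epsilon\,(x\cup y)$ for classes $x,y$ of degree $1$.
\end{coro}
\begin{proof}
In case $(\Sym)$, $\varpi+\varpi^\dag\in\fp\cap K_0\subset\fp^2$. In the other cases $\varpi^\dag=\varpi$. So $\varpi^\dag/\varpi\equiv\epsilon\pmod\fp$. By \eqref{skew} and Lemma \ref{change} with $a=\varpi^\dag$,
\[e(y,x)^{-1}=e_{f^\vee}(x,y)=e(\epsilon x,y).\]
The second assertion follows from graded commutativity of the cup product.
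\end{proof}

\section{Quadratic refinements and line bundles}\label{two}
In this section $p=2$ and $E$ is a field containing $F$. The pairing $e$ is symmetric with values in $\mu_2$, so sign conventions for commutators and cup products play no role.

An $A[\fp]$-torsor over $E$ has a point over some finite field extension, possibly inseparable. Let $U$ be the spectrum of such an extension. The class of the torsor is then given by a \v Cech cocycle $x\in A[\fp](U^2)$, with $x_{01}+x_{12}=x_{02}$ on $U^3$. Here products are over $E$, and subscripts denote pullbacks along projections. The cup product $x\cup y$ is represented by $e(x_{01},y_{12})$.

\subsection{Quadratic refinements}
The following is the easy special case of the self cup product formula of \cite{PR11}.

\begin{lem}\label{refinement}
If $e$ has a quadratic refinement $\rho$ over $E$, then $x\cup x=0$ for all $x\in\RH^1(E,A[\fp])$.
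\end{lem}
\begin{proof}
The cocycle $e(x_{01},x_{12})=\rho(x_{02})\rho(x_{01})^{-1}\rho(x_{12})^{-1}$ is a coboundary.
\end{proof}

\subsection{The connecting map of a line bundle}\label{theta}
Let $L$ be any line bundle on $A$ such that $\varphi_L$ is an isogeny killing $A[\fp]$. Let $\CG_L$ be Mumford's theta group restricted to $A[\fp]$. Its points are the fibrewise linear automorphisms of the total space of $L$ that cover translation by a point of $A[\fp]$. It is a central extension
\[1\to\BG_m\to\CG_L\to A[\fp]\to0\]
whose commutator pairing is the restriction of $e_{\varphi_L}$ (\cite[\S23]{Mum}, \cite[Proposition 11.20]{EGM}).

As $U^2$ is Artinian, every $\BG_m$-torsor on it is trivial, so a cocycle $x$ lifts to some $X\in\CG_L(U^2)$. The connecting map $\partial_L:\RH^1(E,A[\fp])\to\RH^2(E,\BG_m)$ sends $x$ to the class of the scalar $X_{01}X_{12}X_{02}^{-1}$. It commutes with extension of $E$.

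Part (1) of the next lemma is Zarhin's formula \cite{Zar}. For part (2), compare \cite{ON} and \cite[Proposition 4.9]{PR12}.

\begin{lem}\label{obstruction}
Suppose that $\varphi_L=f$, and let $x,y\in\RH^1(E,A[\fp])$.
\begin{itemize}
\item[(1)] $\partial_L(x+y)=\partial_L(x)+\partial_L(y)+x\cup y$.
\item[(2)] If $x$ maps to $0$ in $\RH^1(E,A)$, then $\partial_L(x)=0$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Use the same $U$ for both classes. If $X$ and $Y$ lift $x$ and $y$, then $XY$ lifts $x+y$, and
\[X_{01}Y_{01}X_{12}Y_{12}=e(y_{01},x_{12})\,(X_{01}X_{12})(Y_{01}Y_{12}).\]
So $\partial_L(x+y)-\partial_L(x)-\partial_L(y)=y\cup x=x\cup y$.

(2) Write $x_{01}=P_0-P_1$ with $P\in A(U)$, and choose a basis vector $\xi$ of the fibre of $L$ at $P$. A lift $X$ of $x$ carries $\xi_1$ to a unit multiple of $\xi_0$. Rescale $X$ so that it carries $\xi_1$ to $\xi_0$. The scalar $X_{01}X_{12}X_{02}^{-1}$ then fixes $\xi_0$, so it equals $1$.
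\end{proof}

\begin{lem}\label{hypL}
In case $(\Ort)$, assume $(\mathbf L)$. Then $f=\varphi_L$ for some symmetric line bundle $L$ on $A$, and $x\cup x=0$ for all $x\in\RH^1(E,A[\fp])$.
\end{lem}
\begin{proof}
As $2$ is unramified, $\varpi=2$ is an admissible choice, and we treat it first. Take $L=N^2$. If $X$ lifts $x$ to $\CG_L$, then $X\otimes X$ lifts it to $\CG_{L^2}$, so $2\partial_L=\partial_{L^2}$. Since $N$ is symmetric, $L^2\cong[2]^*N=A\times_{[2],A}N$. Translation on the first factor is an action of $A[2]$ on this bundle, and it splits $\CG_{L^2}$. Hence $2\partial_L=0$, and Lemma \ref{obstruction}(1) gives
\[x\cup x=\partial_L(2x)-2\partial_L(x)=0.\]

For general $\varpi$, choose $u\in k$ with $u^2\equiv\varpi/2\pmod\fp$. By Lemma \ref{change} and \eqref{adjoint}, $e(x,y)=e_{2\lambda}(ux,uy)$, so again $x\cup x=0$. To obtain $L$ we follow Polishchuk's construction, as recalled in \cite[\S4.3]{Shu}. The ring $\CO/2\CO$ is a product of finite fields, so $\varpi=a^2+2c$ with $a,c\in\CO$. Since $\varphi_{a^*N}=a^\vee\lambda a=\lambda a^2$, the bundle $L=a^*N\otimes(1+c)^*N\otimes c^*N^{-1}\otimes N^{-1}$ has $\varphi_L=f$.
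\end{proof}

\section{Adelic cohomology and Selmer groups}\label{selmer}
\subsection{Duality for an isogeny}
For a finite subgroup scheme $G\subset A$, put
\[\CL_v(G)=\Ker\bigl(\RH^1(F_v,G)\to\RH^1(F_v,A)\bigr).\]
This subgroup is compact, being the image of $(A/G)(F_v)$, and open, since $\RH^1(F_v,A)$ is discrete. For almost all $v$ it is the group of integral classes of a finite flat model of $G$ \cite[Proposition 2.5(d)]{Ces16}. So the usual adelic group $\RH^1(\BA_F,G)$ is the restricted product with respect to the $\CL_v(G)$. Write $\CL(G)=\prod_v\CL_v(G)$, and let $W(G)$ be the image of $\RH^1(F,G)$.

Let $G=A[g]$ and $G'=A[g^\vee]$ for an arbitrary isogeny $g:A\to A^\vee$. We use three classical theorems.
\begin{itemize}
\item[(D1)] \emph{Local duality for finite group schemes.} Cup product through $e_g$, followed by $\inv_v$, is a perfect pairing $\RH^1(F_v,G)\times\RH^1(F_v,G')\to\BQ/\BZ$ \cite[I.2.3, I.2.13, III.6.10]{Milne}.
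\item[(D2)] \emph{Local duality for abelian varieties.} Under this pairing, $\CL_v(G)$ and $\CL_v(G')$ are exact annihilators of each other (\cite[I.3.4, I.3.7, III.7.8]{Milne}; in this form, \cite[Proposition B.1]{Ces17}).
\item[(D3)] \emph{Poitou--Tate duality.} Under the sum $\langle\ ,\ \rangle$ of the local pairings, $W(G)$ and $W(G')$ are exact annihilators of each other (\cite[I.4.10]{Milne}; for $G$ of arbitrary order, \cite[\S4]{GA} and \cite{Ces15}).
\end{itemize}
By (D1), (D2) and Pontryagin duality for restricted products, $\langle\ ,\ \rangle$ is a perfect pairing of $\RH^1(\BA_F,G)$ with $\RH^1(\BA_F,G')$, under which $\CL(G)$ and $\CL(G')$ are exact annihilators.

\subsection{Proof of Theorem \ref{main}}
Take $g=f$ and put $V=\RH^1(\BA_F,A[\fp])$. The element $\iota$ of Lemma \ref{summand} is an endomorphism of $A$, so it preserves Kummer images and global classes. The inclusions of the direct summand $A[\fp]$ in $G$ and $G'$ therefore give identifications
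\[V=\iota\RH^1(\BA_F,G)=\iota\RH^1(\BA_F,G'),\quad\CL=\iota\CL(G)=\iota\CL(G'),\quad W=\iota W(G)=\iota W(G').\]
Under them, $b$ is the restriction of $\langle\ ,\ \rangle$.

By \eqref{adjoint} and Lemma \ref{summand}, the continuous projector $\iota$ is self-adjoint for $\langle\ ,\ \rangle$. This pairing is thus the orthogonal sum of its restrictions to the images of $\iota$ and of $1-\iota$, and so $b$ is perfect. For $x\in V$ and $y\in\RH^1(\BA_F,G')$ we have $\langle x,y\rangle=b(x,\iota y)$. Hence, by (D3),
\[b(x,W)=0\iff\langle x,W(G')\rangle=0\iff x\in W(G)\cap V=W.\]
The same argument applies with $\CL$ in place of $W$. So the $k$-subspaces $\CL$ and $W$ are their own annihilators, and $\CL$ is open. The identities \eqref{adj} follow from \eqref{adjoint} and Corollary \ref{sign}.

Suppose that $p=2$. Then $b$ is alternating in case $(\Sym)$ by Lemma \ref{refinement}, and in case $(\Ort)$ by Lemma \ref{hypL}. In the latter case, Lemma \ref{obstruction}(2) shows that the sum defining $Q$ is finite and that $Q(\CL)=0$. Lemma \ref{obstruction}(1) gives $Q(x+y)=Q(x)+Q(y)+b(x,y)$. For a global class $x$, the local invariants of $\partial_L(x)\in\RH^2(F,\BG_m)$ sum to zero by Brauer reciprocity, so $Q(W)=0$.

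All hypotheses of Proposition \ref{lift} now hold. It gives (1) and shows that $\CL$ and $W$ are maximal isotropic. Finally, by definition, localization maps $\Sel_\fp(A)$ onto $\CL\cap W$ with kernel $\Sha^1(F,A[\fp])$. \qed

\begin{remark}\label{sharp}
Let $p=2$ in case $(\Ort)$ or $(\Sym)$, and drop Shu's conditions. Then $h$ belongs to a metabolic space $(V,h,q)$ of the stated type, with $\CL$ and $W$ maximal isotropic, if and only if $b$ is alternating. Necessity follows from \eqref{s}. For sufficiency we need only supply $Q$ in case $(\Ort)$. On $\CL+W$ put $Q(l+w)=b(l,w)$; this is well defined because $\CL\cap W$ annihilates $\CL+W$. Choose an ordered $\BF_2$-basis $(z_i)$ of a complement of $\CL+W$, and put
\[Q\Bigl(x+\sum_ia_iz_i\Bigr)=Q(x)+\sum_ia_i\,b(x,z_i)+\sum_{i<j}a_ia_j\,b(z_i,z_j)\qquad(x\in\CL+W).\]
This function satisfies the hypotheses of Proposition \ref{lift}, whether or not $2$ ramifies in $\CO$.
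\end{remark}

\subsection{Normalizations}\label{normal}
It remains to match our notation with that of \cite{Shu}. The formulas defining $h$ and $q$ show that they are the sums of their restrictions to the local factors, as they are there.

Let $\pi:A\to A/A[\fp]$ be the quotient map and write $f=\beta\pi$. The pairing $e_\fp^\lambda$ of \cite[\S3.2]{Shu} is $e_\pi$, with $A[\fp]$ mapped to $\Ker\pi^\vee$ by means of $\lambda$ and $\varpi$, that is, by $\beta^\vee$. By \eqref{funct} it equals $e$, as Shu also observes.

Shu's form $h$ is the cup product for a pairing $\theta:A[\fp]\times A[\fp]\to k\otimes\mu_p$, defined as follows. Choose a generator $d$ of the inverse different of $K_\fp/\BQ_p$ with $d^\dag=\epsilon d$. Write the $\lambda$-Weil pairing on the $\fp$-adic Tate group as $\Tr_{K_\fp/\BQ_p}(d\,\Theta)$ with $\Theta$ sesquilinear. Put $\tau=p/\varpi$, and let $x_1\in A[p]$ denote the first component of a point $x$ of the Tate group. Then $\theta(\tau x_1,\tau y_1)=\Theta(x,y)\bmod\fp$. Lemma \ref{change} with $a=p$ gives
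\[e(\tau x_1,\tau y_1)=e_{\lambda p}(x_1,\tau y_1)=e_p(x_1,\lambda\tau y_1)=\Tr_{K_\fp/\BQ_p}\bigl(d\tau^\dag\Theta(x,y)\bigr)\bmod p.\]
Thus $e=t\circ\theta$ for $t(c)=\Tr_{K_\fp/\BQ_p}(d\tau^\dag c)\bmod p$. This $t$ is well defined and nonzero on $k$, because $d\tau^\dag\fp$ is $p$ times the inverse different. In case $(\Uni)$ it is invariant under the involution, because $\dag$ fixes $d$ and $\tau$.

For this $t$, Shu's form satisfies $t\circ h=b$, so it is our $h$. Outside the exceptional case, $h$ determines $q$. In the exceptional case, Shu's $q$ is defined as the lift through $t$ of $-\sum_v\inv_v\partial_L=-Q=Q$, so it is our $q$.

\end{document}
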